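# The spectral density of unstable scars at any coupling: self-averaging and homoclinic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scar shows up in the spectral density of a chaotic system as a peaked envelope. For open systems, that envelope has so far been estimated by a mean-field theory, which relies on ensemble averages and needs a fitted parameter at strong coupling. In this work, the multichannel problem is solved for quantized, nonlinearly kicked cat maps. For an open strip of any width and any coupling strength, the local density of states of a single system is proved to converge to the closed-system envelope taken at a complex energy. No smoothing in energy is needed, and the error is a negative power of the dimension $N$. The complex shift depends only on the reflectivity at the fixed point. An opening away from the scar acts at the next order: under a pressure condition, the correction is $N^{-1/2}$ times a convergent sum over homoclinic orbits. The pressure threshold is shown to be sharp.

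## 1. Introduction

A wavepacket launched on an unstable periodic orbit overlaps with itself for a few periods before it spreads. Those recurrences give its local spectrum an envelope that Random Matrix Theory does not predict, the spectral signature of a scar [1, 2]. Real resonators leak, and the effect of scars on isolated resonances was worked out by Kaplan [3].

Overlapping resonances were addressed by Lippolis [4, 5], who combined the envelope with a Dyson equation to estimate the spectral density of open quantum maps. For many channels, reference [5] proposes two mean-field formulas. One multiplies the envelope by a correction factor when the opening is away from the scar. The other reduces an opening that covers the scar to a single effective channel. Neither comes with an error estimate, and at strong coupling a parameter has to be fitted.

The difficulty lies in the long times. The unsmoothed spectral density involves all recurrences, including those beyond the Ehrenfest time. For closed systems, these have been described by formal sums over homoclinic orbits [2, 6, 7], and bounded rigorously for linear cat maps [8]. For open systems, spectral gaps are known under a pressure condition [9, 10], and for linear cat maps with any smooth damping [11]. A gap does not by itself determine the spectral density, which also involves the non-orthogonal eigenfunctions. The rigorous results closest in spirit to the present ones concern scattering states: their microlocal limits on average over energy [12], and their expansion in WKB states under a pressure condition [13].

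Three results are proved in the present report.

1. The local density of states is self-averaging and has an explicit limit at every coupling strength, with no assumption on a gap or on the pressure (Theorem 1). This limit replaces both multichannel formulas of [5].
2. When the opening is away from the scar and the pressure is negative, the leading correction is a convergent homoclinic sum, uniformly in energy (Theorem 2).
3. For linear maps, that expansion fails as soon as the pressure is positive. Moreover, the exponent in Theorem 1 has the optimal order in the coupling (Theorem 3).

Section 2 introduces the observable and the model. Section 3 gives a general inequality that turns escape into self-averaging, and recalls why a single channel is not enough. The theorems are stated and proved in section 4, and conclusions follow in section 5. Classical and stationary-phase estimates are derived in the appendices.

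## 2. Local density of states

Let $M$ be a subunitary propagator, $|x\rangle$ a normalized probe state, and $A(t)=\langle x|M^t|x\rangle$ its autocorrelation function. With $z=e^{iE}$, the spectral density and the local density of states are

$$
G(E)=\frac12+\sum_{t\ge1}A(t)z^t=\frac12\langle x|\frac{1+zM}{1-zM}|x\rangle,\qquad S(E)=\frac1\pi\,\mathrm{Re}\,G(E). \tag{1}
$$

The imaginary part of $G$ gives the reactance. Equation (1) is the sum of Lorentzians used in [5], with each resonance repeated with period $2\pi$, as appropriate for a map.

Real energies are reached from $\mathrm{Im}\,E>0$. Then $S\,dE$ is a probability measure on the circle, with delta peaks if undamped states contribute. The symbol $\int|\cdot|\,dE$ denotes total variation over one period.

### 2.1. The closed system and its scar

Let $N$ be even, $\hbar=1/2\pi N$, and $p_j=j/N$. The closed system is the kicked cat map

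$$
\langle p_j|U|p_k\rangle=(iN)^{-1/2}e^{i[W(p_j)-p_jp_k]/\hbar},\qquad W(p)=\tfrac a2p^2+v(p). \tag{2}
$$

Here $a\ge3$ is an integer, $v$ is smooth and 1-periodic with $v(0)=v'(0)=0$, and $W''>2$ everywhere. The classical map $F(p,q)=(q,W'(q)-p)$ is then uniformly hyperbolic on the torus. Its fixed point at the origin has multiplier $\Lambda=e^\lambda$, where $2\cosh\lambda=W''(0)$.

A function on the line defines a state on the torus by $(\Pi\psi)_j=N^{-1/2}\sum_m\psi(p_j+m)$. The probe is

$$
|x\rangle=\Pi\phi,\qquad \phi(p)=\left(\frac{\mathrm{Im}\,\zeta}{\pi\hbar}\right)^{1/4}e^{i\zeta p^2/2\hbar},\qquad \mathrm{Im}\,\zeta>0. \tag{3}
$$

Its norm is 1 up to an exponentially small term, which is ignored. The linearized dynamics gives the known autocorrelation function [2, 3, 5]

$$
A_{\rm sc}(t)=\frac1{\sqrt{\cosh\lambda t+iQ\sinh\lambda t}},\qquad Q=\frac{1+|\zeta|^2-2\cosh\lambda\,\mathrm{Re}\,\zeta}{2\sinh\lambda\,\mathrm{Im}\,\zeta}. \tag{4}
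$$

The envelopes $G_{\rm sc}$ and $S_{\rm sc}$ are obtained by inserting $A_{\rm sc}$ in (1).

The multichannel model of [5] is the case $a=4$, $v=\frac{\kappa}{2\pi}(1-\cos2\pi p)$, up to a constant phase and a diagonal change of basis. That change of basis shifts $\zeta$ and multiplies $\phi$ by $e^{iO(p^4)/\hbar}$. Such a factor alters the initial profile in Appendix B by $O(\hbar)$ and affects none of the proofs.

## 3. Local density of states in open systems

For a closed system, $S$ is a sum of delta peaks, and it approaches its envelope only after smoothing. The next inequality shows that escape of the probe state alone can replace the smoothing. Narrow resonances elsewhere in the spectrum do no harm.

**Lemma.** *Let $\|M\|\le1$, and let $S_*$ be defined through (1) by a summable sequence $A_*(t)$. For integers $1\le T<T'$,*

$$
\int|S-S_*|\,dE\le\frac{6T'}{T'-T}\,\|M^Tx\|+2\sum_{t=1}^{T'}|A(t)-A_*(t)|+2\sum_{t>T}|A_*(t)|. \tag{5}
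$$

*Proof.* For $|z|<1$, the expression $\|w\|_z^2=\|w\|^2-\|zMw\|^2$ defines a Hilbert norm. With $w=(1-zM)^{-1}x$ one has $2\pi S=\|w\|_z^2$. The average of $\|w\|_z^2$ over a circle $|z|=\mathrm{const}$ is $\|x\|^2$, and this identity holds for any vector $x$. Now split

$$
w=w_T+z^T(1-zM)^{-1}M^Tx,\qquad w_T=\sum_{0\le t<T}z^tM^tx .
$$

By the same identity, the last term has root-mean-square norm $\eta=\|M^Tx\|\le1$. The Cauchy–Schwarz inequality gives

$$
\int\left|S-\frac{\|w_T\|_z^2}{2\pi}\right|dE\le\eta(2+\eta)\le3\eta .
$$

On each circle, $\|w_T\|_z^2$ is a trigonometric polynomial of degree less than $T$.

Let $V$ be the de la Vallée Poussin kernel whose Fourier coefficients equal 1 for $|t|\le T$ and fall linearly to 0 at $|t|=T'$. As a combination of two Fejér kernels, it has norm at most $(T'+T)/(T'-T)$. It reproduces the polynomial, so

$$
\int|S-V*S|\,dE\le \frac{6\eta T'}{T'-T}.
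$$

This bound survives the limit $|z|\to1$. Estimating $V*S-S_*$ by the sum of its Fourier coefficients yields (5). ∎

### 3.1. Single-channel opening

For comparison, take $M=e^{-\Gamma|x\rangle\langle x|}U$, and let $G_0$ refer to the closed system. If $\varphi(z)$ generates the amplitudes of first return to $|x\rangle$, the renewal equation [14] reads $G_0+\frac12=(1-\varphi)^{-1}$. The opening multiplies $\varphi$ by $e^{-\Gamma}$, so that

$$
2G=\frac{2G_0+\tanh(\Gamma/2)}{1+2G_0\tanh(\Gamma/2)}. \tag{6}
$$

This is standard rank-one algebra and is not claimed as new. It makes explicit the rescaling of $\Gamma$ anticipated in [4].

For $\mathrm{Im}\,E>0$, one may replace $G_0$ by $G_{\rm sc}$ as $N\to\infty$. On the real axis, however, $G_0$ is purely imaginary, and $G$ is confined to a circle. The envelope obtained from (6) meets that circle only where $S_{\rm sc}=0$, which happens at finitely many energies at most. A single channel is therefore never self-averaging.

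## 4. Multiple-channel opening

Let $M=RU$, with $R=\sum_jr(p_j)|p_j\rangle\langle p_j|$. The reflection amplitude $r$ is 1-periodic, takes values in $[0,1]$, has bounded variation, and is smooth near $p=0$. Sharp leads and the Fresnel profiles of [5] are included.

**Theorem 1.** *Suppose that $r^2\le1-\epsilon$ on some interval $I$, with $0<\epsilon\le1$. Set $\gamma=-\ln r(0)\in[0,\infty]$. There are $C,\beta>0$ such that, for every even $N$,*

$$
\int\big|S(E)-S_{\rm sc}(E+i\gamma)\big|\,dE\le CN^{-\beta\epsilon}. \tag{7}
$$

*The constants depend on $W$, $\zeta$, $|I|$, and on bounds for the variation of $r$ and for its derivatives in a fixed neighborhood of 0. They do not depend on $\epsilon$. Moreover:*

*(a) $|G(E)-G_{\rm sc}(E+i\gamma)|\le N^{-\beta\epsilon/2}$ outside a set of real energies of measure $O(N^{-\beta\epsilon/2})$;*

*(b) if $v=0$ and $r$ is fixed, this difference is $O(N^{-\beta\epsilon}\ln^2N)$ uniformly in real $E$.*

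For fixed $t$, the limit $A(t)\to r(0)^tA_{\rm sc}(t)$ is elementary, but it only describes the smoothed spectrum. Equation (7) holds at full energy resolution.

The proof follows the wavepacket along the unstable manifold. Lifted to the plane, that manifold is a graph $q=f(p)=\Phi'(p)$, with $\Phi(0)=0$ and $f'\ge\Lambda_0>1$ (Appendix A). The dynamics on it is $p\mapsto f(p)$. Write $g=f^{-1}$, and define

$$
|b\rangle=\Pi\big(b\,e^{i\Phi/\hbar}\big),\qquad \mathcal Tb=r\sqrt{g'}\;b\circ g,\qquad \|b\|_k=\sum_{m\in\mathbb Z}\max_{j\le k}\sup_{[m,m+1]}|b^{(j)}| .
$$

Each component of $|b\rangle$ is at most $N^{-1/2}\|b\|_0$ in modulus.

At time $t$, the packet has length $\ell_t=\sqrt\hbar\,\Lambda^t$. Fix $0<\delta<1/10$, let $T_0$ be the last time with $\ell_t\le\hbar^\delta$, and put $\ell=\ell_{T_0}$. Appendix B proves that, for $t\le T_0$,

$$
M^t|x\rangle=\big|\ell_t^{-1/2}u_t(\cdot/\ell_t)\big\rangle+O(\hbar),\qquad u_t=r(0)^tu_t^{\rm lin}+O_{\mathcal S}(\ell_t^{\,\nu}). \tag{8}
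$$

Here $u_t^{\rm lin}$ is the Gaussian profile of the linearized closed problem, and $O_{\mathcal S}$ denotes a bound in every Schwartz seminorm. The exponent is $\nu=1$ in general, and $\nu=2$ when $W$ and $r$ are even. At later times we use the WKB step, also proved there:

$$
\Big\|\,U|b\rangle-\big|\sqrt{g'}\,b\circ g\big\rangle\Big\|\le C\hbar\|b\|_5 . \tag{9}
$$

*Proof of Theorem 1.* We apply the Lemma with $A_*(t)=r(0)^tA_{\rm sc}(t)$.

*Early times.* By (8), $A(t)$ equals $r(0)^t$ times a Riemann sum for $\int\bar\phi\,\ell_t^{-1/2}u^{\rm lin}_t(p/\ell_t)e^{i\Phi/\hbar}dp$, up to $O(\ell_t)$. The derivative of the integrand has $L^1$ norm $O(\hbar^{-1/2})$, so passing to the integral costs $O(\sqrt\hbar)$. Replacing $\Phi$ by $\Lambda p^2/2$ costs the same. Hence

$$
\sum_{t\le T_0}|A(t)-A_*(t)|=O(\hbar^\delta),\qquad \sum_{t>T_0}|A_*(t)|=O(\hbar^{1/4-\delta/2}). \tag{10}
$$

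*Spreading.* Let $n_0=\lceil\ln(1/\ell)/\ln\Lambda_0\rceil$, and choose $T=T_0+2n_0$ and $T'=T_0+3n_0$. Mollify $r$ on the scale $\mu=\hbar^{1/10}$ to obtain $\tilde r$. Bounded variation gives

$$
N^{-1}\sum_j|r-\tilde r|^2(p_j)\le C\mu .
$$

Let $b_0$ be the amplitude in (8) at time $T_0$, cut off smoothly to $|p|\le1$ at a cost $O(\hbar^\infty)$. Let $b_n=\mathcal T^nb_0$, with $\tilde r$ in place of $r$. For $n\le3n_0$, the support of $b_n$ has length $\hbar^{-O(\delta)}$, and the chain rule gives $\|b_n\|_k\le\hbar^{-O(\delta)}\mu^{-k}$ for $k\le5$. The constants in these exponents depend only on $W$.

By (9), each step makes an error of at most $C\hbar\|b_n\|_5+C\sqrt\mu\,\|b_n\|_0$. Since $\|M\|\le1$, the errors add up without amplification. For $\delta$ small enough,

$$
M^{T_0+n}|x\rangle=|b_n\rangle+O(\hbar^{1/40}),\qquad n\le3n_0 . \tag{11}
$$

The moduli of the components of $|x\rangle$ sum to $O(N^{1/2}\hbar^{1/4})$. Therefore $|\langle x|b_n\rangle|\le\hbar^{1/4-O(\delta)}$, and $A(t)=O(\hbar^{1/40})$ for $T_0\le t\le T'$.

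*Escape.* Poisson summation gives

$$
\langle b_n|b_n\rangle=\sum_{m,k\in\mathbb Z}\int\overline{b_n(p)}\,b_n(p+m)\,e^{i[\Phi(p+m)-\Phi(p)-kp]/\hbar}dp .
$$

Only $\hbar^{-O(\delta)}$ values of $m$ occur. For $(m,k)\ne(0,0)$, the separation estimate (A.1) shows that the derivative of the phase is at least $\hbar^{O(\delta)}(1+|k|)$ in modulus. Two integrations by parts bound all these terms together by $\hbar^{2-O(\delta)}\mu^{-2}$.

The remaining term is the classical survival probability

$$
\int|b_0(p)|^2\prod_{j=1}^n\tilde r^2(f^jp)\,dp .
$$

Cut the line into intervals of length $\ell$, and use $|b_0|^2\le C\ell^{-1}(1+|p|/\ell)^{-2}$. The escape estimate (A.2), applied with the middle half of $I$, bounds this term by $Ce^{-c\epsilon(n-n_0)}$. Thus $\|M^Tx\|\le CN^{-\beta\epsilon}$ for some $\beta>0$. Since $T'/(T'-T)$ is bounded, (5) and (10) give (7), after decreasing $\beta$ if necessary.

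*Statement (a).* The difference of the spectral densities is the Herglotz transform of the signed measure in (7). By Kolmogorov's inequality [15], the set where such a transform exceeds $y$ has measure at most $C/y$ times the total variation.

*Statement (b).* We use Theorem 2 of Dyatlov and Jézéquel [11], in the following special case. For a hyperbolic linear cat map and a smooth periodic function $\chi\not\equiv0$, all large $N$ and all vectors $\psi$ satisfy

$$
\|\psi\|\le C\|\chi(\hat p)\psi\|+C\ln N\min_{|z|=1}\|(1-zU)\psi\| .
$$

Take $\chi$ supported in $I$, and let $y=(1-zM)w$ with $|z|=1$. Then

$$
\|(1-R^2)^{1/2}Uw\|^2=\|w\|^2-\|w-y\|^2\le2\|w\|\|y\| .
$$

The left side controls both $\|\chi(\hat p)Uw\|^2$ and $\|(1-R)Uw\|^2$. With $\psi=Uw$, the quoted estimate gives $\|w\|\le C\ln N\,(\|y\|+\sqrt{\|w\|\|y\|})$. Hence $\|(1-zM)^{-1}\|\le C\ln^2N$. The terms $t\ge T$ of (1) therefore sum to $O(\ln^2N\,\|M^Tx\|)$, and the earlier ones were estimated above. ∎

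### 4.1. Opening away from the scar

If $r(0)=1$, then $\gamma=0$: the opening removes the fine structure and leaves the envelope unchanged, however strong the coupling. Any mean-field correction factor must therefore tend to one. In particular, the raised tails reported in [5] cannot persist in (1) as $N\to\infty$. The opening enters through the orbits that leave the fixed point and return to it.

Such a homoclinic orbit is the sequence $\dots,g^2p_+,gp_+,p_+,p_-,gp_-,g^2p_-,\dots$ taken mod 1, where

$$
f(p_+)=p_--n,\qquad f(p_-)=p_+-m,\qquad (m,n)\in\mathbb Z^2\setminus\{0\}. \tag{12}
$$

Both $p_\pm$ are nonzero, by (A.1). Introduce the linearizing coordinate on the unstable manifold and the accumulated amplitude,

$$
\sigma(p)=\lim_{k\to\infty}\Lambda^kg^k(p),\qquad \varrho(p)=\sqrt{\sigma'(p)}\,\prod_{j\ge0}r(g^jp).
$$

They obey $\sigma\circ f=\Lambda\sigma$ and $\varrho=r\sqrt{\Lambda g'}\,\varrho\circ g$. To a pair (12) attach the numbers

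$$
s_\pm=\sigma(p_\pm),\qquad D=\frac{\varrho(p_+)\varrho(p_-)}{\sqrt{f'(p_+)f'(p_-)-1}},\qquad \Sigma=\Phi(p_+)+\Phi(p_-)-f(p_+)f(p_-).
$$

One step along the orbit sends $(p_+,p_-)$ to $(fp_+,gp_-)$, and $s_\pm$ to $\Lambda^{\pm1}s_\pm$. The weight $D$ is unchanged, by the relation for $\varrho$ and the identity $f'+g'=W''$. The action $\Sigma$ changes by $mn+an^2/2$, by the identity $\Phi(fp)=W(fp)-pf(p)+\Phi(p)$. Since $N$ is even, $D$ and $e^{i\Sigma/\hbar}$ depend only on the orbit.

The probe enters through two Gaussians. With $\alpha=(\zeta-\Lambda^{-1})/(2\sinh\lambda)$, they are

$$
u_+(\xi)=\Big(\frac{\mathrm{Im}\,\zeta}\pi\Big)^{1/4}\alpha^{-1/2}\exp\Big[-i\sinh\lambda\,\frac{1-\alpha}{\alpha}\,\xi^2\Big],
$$

$$
u_-(\xi)=\Big(\frac{\mathrm{Im}\,\zeta}\pi\Big)^{1/4}\Big(\frac{\Lambda}{1-\bar\alpha}\Big)^{1/2}\exp\Big[-i\Lambda^2\sinh\lambda\,\frac{\bar\alpha}{1-\bar\alpha}\,\xi^2\Big].
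$$

Both decay, and both have constant phase when $Q=0$. Finally, set

$$
\Theta_\pm(E,s)=\sum_{t\in\mathbb Z}e^{iEt}\,\ell_t^{-1/2}u_\pm(s/\ell_t).
$$

The sum of the moduli of these terms is comparable to $|s|^{-1/2}$, uniformly in $\hbar$ and $s\neq0$.

Convergence is governed by the topological pressure $P$ of $\ln r-\frac12\ln J$, where $J$ is the unstable Jacobian of $F$. The pressure is positive for weak openings. It is negative when $r$ is small enough outside a narrow strip around the scar.

**Theorem 2.** *Let $W$ and $r$ be even, with $r$ smooth and positive, $r(0)=1$, and $P<0$. Then, uniformly in real $E$,*

$$
G(E)=G_{\rm sc}(E)+\sqrt{\frac iN}\sum_{\rm homoclinic\ orbits}D\,e^{2\pi iN\Sigma}\,\Theta_+(E,s_+)\,\Theta_-(E,s_-)+O\big(N^{-1/2-1/15}\big). \tag{13}
$$

*The sum converges absolutely and uniformly in $N$, because $\sum D\,|s_+s_-|^{-1/2}<\infty$.*

*Proof.* Take $\delta=1/15$. Let $\mathcal F_N$ be the matrix (2) with $W=0$. It is symmetric, and $M^{\mathsf T}=\mathcal F_NM\mathcal F_N^{-1}$. Put $\tilde x=\mathcal F_N^{-1}\bar x$, $t_+=\lceil t/2\rceil$ and $t_-=\lfloor t/2\rfloor$. Then

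$$
A(t)=(M^{t_-}\tilde x)^{\mathsf T}\,\mathcal F_N\,M^{t_+}x .
$$

The state $\tilde x$ is again Gaussian, so (8) applies to both factors, with $\nu=2$. For two amplitudes $b_\pm$, Poisson summation gives

$$
|b_-\rangle^{\mathsf T}\mathcal F_N|b_+\rangle=\frac1{\sqrt{2\pi i\hbar}}\sum_{m,n}\iint b_+(p_+)b_-(p_-)\,e^{i[\Phi(p_+)+\Phi(p_-)-(p_+-m)(p_--n)]/\hbar}dp_+dp_- . \tag{14}
$$

Each phase has Hessian at least $\Lambda_0-1$. It thus has exactly one critical point, given by (12), with critical value $\Sigma$. The number of critical points in any unit square is uniformly bounded.

*Times $t<2T_0$.* Insert (8) in (14), and cut off the amplitudes to a small fixed neighborhood of 0. For $(m,n)\ne0$, the gradient of the phase is at least $c|(m,n)|$, and each integration by parts gains a factor $\sqrt\hbar$. These terms sum to $O(\hbar^\infty)$.

For $m=n=0$, write the phase as $\frac12X^{\mathsf T}H(X)X$, with $X=(p_+,p_-)$ and $H$ even and positive definite. The change of variables $X\mapsto H(0)^{-1/2}H(X)^{1/2}X$ is odd, is tangent to the identity, and makes the phase quadratic. After rescaling by $l=\ell_{t_-}$, the amplitude therefore differs from that of the linearized problem by $O_{\mathcal S}(l^2)$.

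The linearized integral is exactly $A_{\rm sc}(t)$. With $\tau=\hbar/l^2$, the rescaled prefactor is $O(\tau^{-1/2})$, and a two-dimensional Fresnel integral of a Schwartz function is $O(\tau)$. The error is thus $O(l^2\sqrt\tau)=O(l\sqrt\hbar)$. Summing over $t$,

$$
\sum_{t<2T_0}|A(t)-A_{\rm sc}(t)|=O(\ell\sqrt\hbar). \tag{15}
$$

*Times $t\ge2T_0$.* This step does not use the sign of $P$. Fix $P'>P$. Decompose the amplitudes in (14) by a partition of unity on the unit scale. On each square, apply stationary phase [16] to the boundedly many $(m,n)$ whose critical point is nearby, and integrate by parts three times in the other terms. This gives

$$
|b_-\rangle^{\mathsf T}\mathcal F_N|b_+\rangle=\sqrt{2\pi i\hbar}\sum_{m,n}\frac{b_+(p_+)b_-(p_-)\,e^{i\Sigma/\hbar}}{\sqrt{f'(p_+)f'(p_-)-1}}+O\big(\hbar^{3/2}\|b_+\|_5\|b_-\|_5\big). \tag{16}
$$

The main term is absolutely bounded by $C\sqrt\hbar\,\|b_+\|_0\|b_-\|_0$.

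The amplitudes in (8) at time $T_0$ have $\|\cdot\|_0=O(\ell^{-1/2})$ and $\|\cdot\|_5=O(\ell^{-11/2})$. Compare them with

$$
b^\pm_t(p)=\ell_t^{-1/2}\varrho(p)\,u_\pm\big(\sigma(p)/\ell_t\big),
$$

which satisfy $\mathcal Tb^\pm_t=b^\pm_{t+1}$ exactly. Near the origin, $\sigma=p+O(p^3)$ and $\varrho=1+O(p^2)$. For $|p|\ge1$, the functional equations give $|\sigma|\ge c|p|^c$ and $\varrho\le C|p|^C$. The linear profiles at time $T_0$ equal $u_\pm+O_{\mathcal S}(\hbar/\ell^2)$, by Appendix B. The amplitudes in (8) therefore differ from $b^\pm_{T_0}$ by $O(\ell^{3/2})$ in the norm $\|\cdot\|_0$.

Now propagate both factors with (9), apply (16), and replace the amplitudes by $b^\pm_{t_\pm}$ in the main term. Every norm that occurs is controlled by the pressure estimate (A.3). The result is

$$
A(t)=\sqrt{2\pi i}\,\Lambda^{-t/2}\sum_{m,n}D\,e^{i\Sigma/\hbar}\,u_+\Big(\frac{s_+}{\ell_{t_+}}\Big)u_-\Big(\frac{s_-}{\ell_{t_-}}\Big)+O\Big(\ell\sqrt\hbar\,e^{P'(t-2T_0)}+\hbar\ell^{-6}\sum_{j=0}^{t_+-T_0}e^{P'j}\Big), \tag{17}
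$$

as long as the last error term is at most 1. The remainder of (16) has been absorbed, since $\hbar\le\ell^{12}$. The term $m=n=0$ is the same as in the linearized problem. It equals $\Lambda^{-t/2}\sqrt{2/(1+iQ)}=A_{\rm sc}(t)[1+O(\Lambda^{-2t})]$.

*Very long times.* Now take $P<P'<0$. We follow the argument of [9, 10]. Each column $M|p_k\rangle$ is a WKB state with phase $W(p)-pp_k$ and amplitude $i^{-1/2}r\chi$, where $\chi$ is smooth, compactly supported, and satisfies $\sum_m\chi(p+m)=1$. Estimates (9) and (A.3) hold for these phases as well. Summing over the $N$ columns gives

$$
\|M^{j+1}\|\le C\sqrt N\,(e^{P'j}+\hbar).
$$

This is $O(N^{-1/2})$ once $j\ge\ln N/|P'|$. By submultiplicativity, $\sum_{t>K\ln N}\|M^t\|=O(\hbar)$ for large $K$.

The main term of (17) is absolutely bounded by $C\sqrt\hbar\,\ell^{-1}e^{P'(t-2T_0)}$, so it is also negligible for $t>K\ln N$. For $t\le K\ln N$, the errors in (17) sum to $O(\ell\sqrt\hbar+\hbar\ell^{-6}\ln N)=O(\hbar^{1/2+1/15})$.

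*Resummation.* The terms $(m,n)\ne0$ of (17) may be summed over all $t\in\mathbb Z$. Indeed, $\max|s_\pm|\ge c|(m,n)|^c$ and $D$ grows at most polynomially, so the times $t<2T_0$ add only $O(\hbar^\infty)$. The resulting series converges absolutely.

Choose one pair on each homoclinic orbit, and label the others by the number $k$ of steps from it. The map $(t,k)\mapsto(t_+-k,\,t_-+k)$ is a bijection of $\mathbb Z^2$. The sum over $t$ and $k$, weighted by $e^{iEt}$, therefore factorizes into $\sqrt{2\pi i\hbar}\,De^{i\Sigma/\hbar}\Theta_+\Theta_-$. Together with (15), this proves (13). The same rearrangement of the absolute values, at one fixed $\hbar$, shows that $\sum D|s_+s_-|^{-1/2}$ is finite. ∎

The order $N^{-1/2}$ is attained. Take $Q=0$ and $E=0$, so that all the products $\Theta_+\Theta_-$ have the same phase. By simultaneous Dirichlet approximation, infinitely many even $N$ bring $e^{2\pi iN\Sigma}$ close to 1 for any given finite set of orbits. Since the tail is uniformly small, the sum in (13) stays away from zero along a sequence of $N$.

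### 4.2. Weak opening: the pressure threshold

For $P>0$, the homoclinic terms might still cancel and keep the correction at order $N^{-1/2}$. They need not do so. The mechanism is the constructive interference familiar from cat maps of short quantum period [8].

**Theorem 3.** *Let $v=0$ and $Q=0$. Let $r\not\equiv1$ be smooth, even and positive, with $r(0)=1$ and $P>0$. For every $\eta>0$, there are infinitely many even $N$ such that*

$$
\int|S-S_{\rm sc}|\,dE\ge N^{-1/2+P/\lambda-\eta}. \tag{18}
$$

*Proof.* Here $f(p)=\Lambda p$ and $\sigma(p)=p$, so the pairs (12) form a lattice. Solving for them gives

$$
\Sigma=-\frac{m^2+amn+n^2}{2\sqrt{a^2-4}}-\frac{mn}2 .
$$

By Dirichlet's theorem, $N/(2\sqrt{a^2-4})$ lies within $2/N$ of an integer for infinitely many even $N$. For those $N$,

$$
|e^{i\Sigma/\hbar}-1|\le C(p_+^2+p_-^2)/N .
$$

We may assume $\eta$ small. Choose an even $t$ such that $L=\ell_{t/2}$ is comparable to $N^{(1-\eta)/2}$. In (17), the terms with $|p_\pm|\le LN^{\eta/4}$ have a common phase up to $o(1)$. The others are negligible, by Gaussian decay.

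The function $\ln\varrho=\sum_{j\ge0}\ln r(\Lambda^{-j}p)$ is Lipschitz, so the lattice sum is comparable to an integral. By (A.4), the modulus of the main term of (17) is at least

$$
c\sqrt\hbar\,\Big(L^{-1/2}\int_{-L}^L\varrho\,dp\Big)^2\ge\sqrt\hbar\,L^{2P/\lambda-o(1)} .
$$

Lebesgue measure is the unique measure of maximal entropy, and $\int\ln r<0$. Hence $P<\lambda/2$. For $P<P'<\lambda/2$, the two errors in (17) are

$$
O\big(\sqrt\hbar\,\ell^{1-2P'/\lambda}L^{2P'/\lambda}\big)\qquad\text{and}\qquad O\big(\hbar^{17/30}L^{P'/\lambda}\big).
$$

Both are negligible against the main term when $P'$ is close to $P$. So is $A_{\rm sc}(t)=O(\sqrt\hbar/L)$. Finally, $A(t)-A_{\rm sc}(t)$ is a Fourier coefficient of $S-S_{\rm sc}$, so its modulus bounds the integral in (18) from below. ∎

Thus no positive threshold can replace the condition $P<0$ in Theorem 2. Furthermore, if $r^2\ge1-\epsilon$ everywhere, then $P\ge\frac12[\lambda+\ln(1-\epsilon)]$. For small $\epsilon$, the decay exponent in (7) therefore cannot exceed $|\ln(1-\epsilon)|/2\lambda$, and its linear dependence on $\epsilon$ is optimal.

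### 4.3. Opening overlapping with the scar

If $r(0)<1$, Theorem 1 says that the envelope is convolved with a periodic Lorentzian of half-width $\gamma$. For the transverse-magnetic Fresnel opening of refractive index $n_r$, this gives

$$
S(E)\longrightarrow\frac1{2\pi}+\frac1\pi\,\mathrm{Re}\sum_{t\ge1}\Big(\frac{n_r-1}{n_r+1}\Big)^t\frac{e^{iEt}}{\sqrt{\cosh\lambda t+iQ\sinh\lambda t}} \tag{19}
$$

in the sense of (7), for every $n_r>1$ and with no free parameter. The flattening observed in [4, 5] is thereby quantified, and it becomes complete as $n_r\to1$.

No effective single channel reproduces this limit, whatever coupling or normalization is fitted. Such a model is a Möbius function of $G_{\rm sc}$, and so has the same Schwarzian derivative $\mathfrak s(z)$ in the variable $z$. Agreement with Theorem 1 would require

$$
r(0)^2\,\mathfrak s\big(r(0)z\big)=\mathfrak s(z).
$$

For $0<r(0)<1$, this forces every Taylor coefficient of $\mathfrak s$ to vanish. Then $G_{\rm sc}$ would be a Möbius function of $z$, and $A_{\rm sc}(t)$ would be geometric for $t\ge1$, contrary to (4).

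## 5. Conclusions, implications, prospects

A multichannel opening makes the scar envelope a property of the individual system. Ensemble averages and energy smoothing become unnecessary, because the wavepacket escapes before it can build up fine spectral structure. Only the reflectivity at the fixed point survives at leading order.

When the scar lies in the closed region, the opening weights each homoclinic orbit by the product of the reflection amplitudes along it. For negative pressure, these orbits give the whole correction of order $N^{-1/2}$. For positive pressure, the correction can be larger by a power of $N$.

The results have the following limits. They concern fixed points of the maps (2) and openings that depend on one coordinate, which is the multichannel setting of [5]. Theorem 1 covers the Fresnel profile as it stands, whereas Theorems 2 and 3 require its singularity at the critical angle to be smoothed. The exponent $\beta$ has not been optimized, and no numerical comparison at finite $N$ is reported.

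The Lemma holds for any subunitary propagator. Extending Theorem 1 to longer orbits or to other chaotic maps therefore requires only the corresponding estimates on the early recurrences and on the escape of one wavepacket.

## Appendix A: The classical estimates

**Phases.** Choose $\Lambda_0>1$ with $W''\ge\Lambda_0+\Lambda_0^{-1}$. The map $F$ sends the graph of $f=\Phi'$ to that of $f_+=W'-f^{-1}$. Equivalently, $\Phi_+=W-\Phi^*$, where the star denotes the Legendre transform.

The bounds $\Lambda_0\le f'\le\max W''$ are preserved. For $k\ge2$, the supremum of $|f_+^{(k)}|$ is at most $\Lambda_0^{-k-1}\sup|f^{(k)}|$, plus a constant that depends on lower derivatives. By induction on $k$, there is an invariant class $\mathcal C$ of phases with uniformly bounded derivatives of every order $\ge2$. It can be chosen to contain all the phases $W(p)-pp_k$.

On the phases with $\Phi(0)=f(0)=0$, the map contracts the distance $\sup|f_1-f_2|/|p|$ by $\Lambda_0^{-2}$. Its fixed point is the unstable manifold. It satisfies $f+g=W'$ and $f'(0)=\Lambda$, and $\Phi$ is even if $W$ is.

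Let $g_{[j]}$ be a composition of $j$ inverse maps from $\mathcal C$. Differentiating $\ln g_{[j]}'$ produces geometric series, so that $|g_{[j]}^{(k)}|\le C_kg_{[j]}'\le C_k\Lambda_0^{-j}$. In particular, these maps have uniformly bounded distortion on intervals of bounded length, and $\sigma$ and $\varrho$ are smooth when $r$ is.

**Separation.** For $L\ge2$, integers $m\ne0$ and $k$, and $|p|,|p+m|\le L$,

$$
|f(p+m)-f(p)-k|\ge L^{-C}. \tag{A.1}
$$

To see this, note that the two points of the manifold above $p$ and $p+m$ differ by $(m,k)+(0,\Delta)$, where $\Delta=f(p+m)-f(p)-k$. After $j=O(\ln L)$ backward steps, both lie within $1/4$ of the origin. The lifted map sends nonzero integer translations to nonzero integer translations, and its inverse is Lipschitz. The difference of the two points is therefore a nonzero integer vector plus $O(C^j|\Delta|)$. Hence $C^j|\Delta|\ge1/2$.

**Escape.** If $I'$ is an interval such that $f^{n_0}(I')$ has length at least 1, then for $n\ge n_0$

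$$
\int_{I'}\prod_{j=1}^nr^2(f^jp)\,dp\le C|I'|\,e^{-c\epsilon(n-n_0)}. \tag{A.2}
$$

We may assume $d=|I|\le1/2$. Fix $k$ with $\Lambda_0^kd\ge3$. The image under $f^k$ of any interval of length at least $d$ can be cut into pieces of length between 3 and 6. Cut each piece into three parts of length at least $d$, the middle one being an integer translate of $I$. Start from $f^{n_0}(I')$, and repeat this procedure on every part.

Bound $r^2$ by $1-\epsilon$ on the middle parts and by 1 elsewhere. By bounded distortion, the preimage in $I'$ of a middle part is at least a fixed fraction of the preimage of its piece. Each round therefore multiplies the integral of the majorant by at most $1-c\epsilon$, which proves (A.2).

**Pressure.** Let $r$ be smooth and positive, and $P'>P$. Starting from any phase in $\mathcal C$, let $\mathcal T^n$ be the product of the successive transport operators. Then

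$$
\|\mathcal T^nb\|_k\le Ce^{P'n}\|b\|_k,\qquad k\le5 . \tag{A.3}
$$

Indeed, the bounds on $g_{[j]}$ give

$$
|(\mathcal T^nb)^{(k)}(p)|\le Cw_n(p)\max_{j\le k}|b^{(j)}(g_{[n]}p)|,
$$

where $w_n$ is the product of $r/\sqrt{f'}$ along the orbit that ends at $p$. Slopes evolve by the contraction $s\mapsto W''-1/s$, so they converge exponentially to the unstable slope. That slope is the Jacobian $J$ measured in the coordinate $p$. Hence $w_n\le C\prod rJ^{-1/2}$.

Choose a maximizing point $p$ in each unit cell, treating even and odd cells separately. Group the orbits according to the short interval in which they start. Within a group, two lifted orbits start close together and end at least 1 apart. At some intermediate time their distance lies in a fixed interval $[c_1,c_2]\subset(0,1/2)$, where it equals their distance on the torus. Each group is thus a separated set, and $\sum w_n\le Ce^{P'n}$ by the definition of pressure [17]. Summing over the groups gives (A.3).

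For the linear map, we also need

$$
L^{-1/2}\int_{-L}^L\varrho\,dp\ge L^{P/\lambda-o(1)}. \tag{A.4}
$$

Given $d>0$, the unstable line is dense, so every point of the torus is joined to a fixed segment $|p|\le C_d$ of that line by a stable segment shorter than $d$. A grid of mesh $d\Lambda^{-n}$ on the unstable segment is then an $(n,Cd)$-spanning set. For $L$ comparable to $C_d\Lambda^n$, the sum of $\prod r\Lambda^{-1/2}$ over this grid is comparable to the left side of (A.4). The spanning-set definition of pressure [17] gives the claim as $d\to0$.

## Appendix B: Propagation of the wavepacket

The passage from a coherent state to a WKB state on the unstable manifold is known [18, 19], as is the expansion in powers of the packet's length [20]. The estimates needed above are derived here in full.

**The WKB step.** On the line, let

$$
\mathcal F\psi(p)=(2\pi i\hbar)^{-1/2}\int e^{-ipp'/\hbar}\psi(p')\,dp',\qquad \mathsf U=e^{iW/\hbar}\mathcal F .
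$$

For even $N$, Poisson summation gives $\Pi\mathcal F=\mathcal F_N\Pi$ and $\Pi\mathsf U=U\Pi$.

For $\Phi\in\mathcal C$, let $Y(p,w)$ be the solution of $\Phi(Y)-pY+\Phi^*(p)=w^2/2$ that increases with $w$. Then, exactly,

$$
\mathsf U\big(be^{i\Phi/\hbar}\big)=e^{i\Phi_+/\hbar}\,(2\pi i\hbar)^{-1/2}\int e^{iw^2/2\hbar}\,b(Y)\,\partial_wY\,dw . \tag{B.1}
$$

At $w=0$ one has $Y=g(p)$ and $\partial_wY=\sqrt{g'(p)}$.

All derivatives of $Y$ of positive order are bounded. To see this, put $y=g(p)$ and $s=Y-y$, so that

$$
w=s\Big[2\int_0^1(1-\theta)\,\Phi''(y+\theta s)\,d\theta\Big]^{1/2}.
$$

For $|s|\le1$, this formula bounds the derivatives of $w$ in $(y,s)$. For $|s|\ge1$ they are bounded too, because $w^2$ is comparable to $s^2$ while its derivatives of positive order are $O(|s|)$. Since $\partial_sw\ge c>0$, the claim follows by inversion.

In (B.1), apply stationary phase [16] on $|w|\le2$, and integrate by parts twice on $|w|\ge1$. The new amplitude differs from $\sqrt{g'}\,b\circ g$ by at most

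$$
C\hbar\sum_m(1+|m-g(p)|)^{-2}\max_{j\le5}\sup_{[m,m+1]}|b^{(j)}| .
$$

Summing over unit cells in $p$ proves (9), uniformly over $\mathcal C$.

**The linearized problem.** When $W=p^2\cosh\lambda$, Gaussian integration gives

$$
\mathsf U^t\phi=\Big(\frac{\mathrm{Im}\,\zeta}{\pi\hbar}\Big)^{1/4}y_t^{-1/2}\exp\Big(\frac{iy_{t+1}p^2}{2\hbar y_t}\Big),\qquad y_t=\alpha\Lambda^t+(1-\alpha)\Lambda^{-t}.
$$

The overlap with $\phi$ is (4). Writing this state as $\ell_t^{-1/2}u^{\rm lin}_t(p/\ell_t)e^{i\Lambda p^2/2\hbar}$ defines $u^{\rm lin}_t$, and shows that $u^{\rm lin}_t=u_++O_{\mathcal S}(\Lambda^{-2t})$. The state $\tilde x$ is the periodization of

$$
\mathcal F^{-1}\bar\phi=\Big(\frac{\mathrm{Im}\,\zeta}{\pi\hbar}\Big)^{1/4}\bar\zeta^{-1/2}e^{ip^2/2\hbar\bar\zeta},
$$

and the same calculation gives the limiting profile $u_-$.

**Proof of (8).** Let $\Phi$ be the phase of the unstable manifold, and let $b=l^{-1/2}u(\cdot/l)$, with $u$ a Schwartz function and $l=\ell_t$. Let $\hat r$ be a smooth, compactly supported function that equals $r$ near 0. After multiplication by $\hat r$, the amplitude in (B.1) becomes $(\Lambda l)^{-1/2}(K_tu)(\cdot/\Lambda l)$, where

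$$
K_tu(\xi)=(2\pi i\tau)^{-1/2}\int e^{iw^2/2\tau}B_l(\xi,w)\,dw,\qquad\tau=\Lambda^{-2t},
$$

$$
B_l(\xi,w)=\sqrt\Lambda\;\hat r(\Lambda l\xi)\,(\partial_wY)(\Lambda l\xi,lw)\;u\big(Y(\Lambda l\xi,lw)/l\big).
$$

The function $B_l$ is smooth in $l\in[-1,1]$, with $B_0=r(0)\,u(\xi+w/\sqrt\Lambda)$. It is even in $l$ when $W$ and $\hat r$ are even.

Derivatives in $\xi$ or $w$ produce bounded factors, and each derivative in $l$ costs at most $(1+|\xi|+|w|)^2$. Also, $|\xi|\le C(|Y/l|+|w|)$. Every derivative of $B_l$ of order at most two in $l$ is therefore bounded, for every $k$, by a constant times

$$
(1+|\xi|)^{4-k}(1+|w|)^{4+k}.
$$

Expand in $l$ by Taylor's formula. Use stationary phase near $w=0$, and repeated integration by parts elsewhere. This yields

$$
K_t=r(0)L_t+\ell_t^{\,\nu}\mathcal R_t,\qquad L_t=\exp\Big(\frac{i\Lambda^{-2t}}{2\Lambda}\,\partial_\xi^2\Big),
$$

where $\mathcal R_t$ is continuous on Schwartz space, uniformly in $t\le T_0$ and $\hbar$. The same bounds without the factor $\hat r$ show that the propagated amplitude is $O(\hbar^\infty)$ away from the origin. Replacing $r$ by $\hat r$ thus costs $O(\hbar^\infty)$.

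The initial profile is

$$
u_0(\xi)=\hbar^{1/4}\big(\phi\,e^{-i\Phi/\hbar}\big)(\sqrt\hbar\,\xi)=u_0^{\rm lin}(\xi)+O_{\mathcal S}(\ell_0^{\,\nu}).
$$

Products of consecutive $L_t$ have the form $e^{ic\partial_\xi^2}$ with bounded $c$, and so are uniformly continuous on Schwartz space. Moreover, $\sum_{s<t}\ell_s^{\,\nu}\le C\ell_t^{\,\nu}$. In the expansion of $K_{t-1}\cdots K_0u_0$, the terms with exactly $j$ factors $\mathcal R$ therefore sum to $O_{\mathcal S}(\ell_t^{\,j\nu})$.

Define $u_t$ as the sum of the terms with $j<j_0=\lceil1/\delta\rceil$. Then

$$
u_t=r(0)^tu_t^{\rm lin}+O_{\mathcal S}(\ell_t^{\,\nu}),\qquad K_tu_t-u_{t+1}=O_{\mathcal S}(\ell_t^{\,j_0\nu}).
$$

Since $\ell_t\gg1/N$, comparison with a Riemann sum bounds the norm of $|\ell_t^{-1/2}u(\cdot/\ell_t)\rangle$ by a Schwartz seminorm of $u$. As $\|M\|\le1$, the one-step errors add up to $O(\ell^{\,j_0\nu})=O(\hbar)$. This proves (8).
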